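\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\ou}{\overline{u}}
\newcommand{\tPsi}{\widetilde{\Psi}}
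\DeclareMathOperator{\Var}{Var}

\title{The random heat equation in dimensions three and higher:\\
a short proof of the homogenization expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation in $d\ge3$ with a weak multiplicative Gaussian
potential that is correlated in both space and time. Dunlap, Gu, Ryzhik and
Zeitouni constructed a stationary solution of this equation, and approximated
solutions with slowly varying data by a two-term expansion, pointwise and at
the scale of the fluctuations. We give a short, self-contained proof of these
results. It rests on the perturbation of a rank-one operator and on a second
moment estimate in which one of the two paths is frozen. No regeneration times,
local limit theorem or hitting estimates are needed. The proof also gives a
rate in the pointwise approximation and a better exponent for the fluctuations,
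and shows that the fluctuation bound must be centered when $d\ge5$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:u}
\partial_s u=\cL u,\qquad u(0,y)=u_0(\eps y),\qquad
\cL=\tfrac12\Delta+\beta V(s,y)-\lambda,
\end{equation}
on $\R^d$, where $d\ge3$, $0<\eps\le1$ and $u_0\in\mathcal C_c^\infty(\R^d)$.
The potential is a mollified space-time white noise,
\[
V(s,y)=\int_{\R^{d+1}}\mu(s-s')\nu(y-y')\,\dif W(s',y').
\]
Here $\mu$ and $\nu$ are smooth, nonnegative and not identically zero, $\mu$ is
supported in $[0,1]$, and $\nu$ is radial and supported in $\{|y|\le1/2\}$. Thus
the covariance $R(s,y)=\bE V(s,y)V(0,0)$ is even in $s$ and radial in $y$, and
\begin{equation}\label{eq:R}
0\le R(s,y)\le C\,\mathbf 1\{|s|\le1,\ |y|\le1\}.
\end{equation}
Let $\Psi$ solve $\partial_s\Psi=\cL\Psi$ with $\Psi(0,\cdot)\equiv1$. In the
macroscopic variables $t=\eps^2s$ and $x=\eps y$, we write
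$u^\eps(t,x)=u(s,y)$ and $\Psi^\eps(t,x)=\Psi(s,y)$.

For small $\beta$ and the right choice of $\lambda$, Gu, Ryzhik and Zeitouni
\cite{GRZ} proved that $u^\eps$ converges weakly in space to a multiple of the
solution of
\begin{equation}\label{eq:ubar}
\partial_t\ou=\tfrac12a\Delta\ou,\qquad\ou(0,\cdot)=u_0,
\end{equation}
for an effective diffusivity $a$, with Gaussian fluctuations of size
$\eps^{d/2-1}$. Mukherjee \cite{Muk} proved the convergence of the mean, and
Magnen and Unterberger \cite{MU} treated the associated KPZ equation. Dunlap,
Gu, Ryzhik and Zeitouni \cite{DGRZ} then described the solution on the
microscopic scale, through the expansion
$u^\eps\approx\ou\,\Psi^\eps+\eps u_1^\eps$. Our aim is a simpler proof of the
three theorems that justify this expansion, namely
\cite[Theorems 1.1, 1.3 and 1.5]{DGRZ}. We use no result from \cite{DGRZ} or
\cite{GRZ}. The formulas for the effective constants that are also derived in
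\cite{DGRZ} are not discussed here.

\subsection*{The stationary solution and the leading term}

\begin{thm}\label{thm:stat}
There exists $\beta_0>0$ with the following property. For $0\le\beta<\beta_0$
one can choose $\lambda=\lambda(\beta)$, positive if $\beta>0$, so that
$\partial_s\tPsi=\cL\tPsi$ has a space-time-stationary solution $\tPsi>0$ on
$\R\times\R^d$, and
\begin{equation}\label{eq:stat}
\bE|\Psi(s,y)-\tPsi(s,y)|^2\le Cs^{1-d/2},\qquad s>0,\ y\in\R^d.
\end{equation}
\end{thm}

From now on $\beta$ and $\lambda$ are as in this theorem. The next statement is
\cite[Theorem 1.3]{DGRZ}, with a rate added.

\begin{thm}\label{thm:strong}
There is an $a=a(\beta)>0$ such that, with $\ou$ given by \eqref{eq:ubar}, we
have for each $t\ge0$
\[
\sup_{x\in\R^d}\bE|u^\eps(t,x)-\ou(t,x)\Psi^\eps(t,x)|^2\le C\eps^{2-4/d}.
\]
\end{thm}

\subsection*{The mesoscopic corrector}

We recall the corrector of \cite{DGRZ}. Fix $\gamma\in(0,2)$ and put
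$L=\eps^{-\gamma}$. For $j\ge1$, define an $\R^d$-valued function $\theta_j$
and a scalar function $u_{1;j}$ by
\begin{alignat*}{3}
\partial_s\theta_j&=\cL\theta_j+\nabla\Psi,&\quad&s>(j-1)L,&\qquad
&\theta_j((j-1)L,y)=0,\\
\partial_su_{1;j}&=\cL u_{1;j},&&s>jL,&
&u_{1;j}(jL,y)=\theta_j(jL,y)\cdot\nabla\ou(\eps^2jL,\eps y).
\end{alignat*}
With $s=\eps^{-2}t$, $y=\eps^{-1}x$ and $K=\lfloor s/L\rfloor$, the corrector
and the error of the expansion are
\begin{equation}\label{eq:u1}
u_1^\eps(t,x)=\sum_{j=1}^Ku_{1;j}(s,y)+\theta_{K+1}(s,y)\cdot\nabla\ou(t,x),
\qquad q^\eps=u^\eps-\ou\,\Psi^\eps-\eps u_1^\eps.
\end{equation}

\begin{thm}\label{thm:weak}
Let $t>0$, $\gamma\in(0,2)$ and $\zeta=(1-\gamma/2)\wedge\gamma$. For every
$g\in\mathcal C_c^\infty(\R^d)$,
\begin{equation}\label{eq:weak}
\Var\left(\eps^{1-d/2}\int g(x)q^\eps(t,x)\,\dif x\right)
\le C\|g\|_{L^2}^2\|u_0\|_{\mathcal C^3}^2\,\eps^{2\zeta},
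\end{equation}
with $C$ independent of $g$, $u_0$ and $\eps$. Moreover, uniformly in $x$ and
with a constant depending on $u_0$,
\begin{equation}\label{eq:point}
\bE|q^\eps(t,x)|^2\le C\eps^{2\zeta},\qquad|\bE q^\eps(t,x)|\le C\eps^\gamma.
\end{equation}
\end{thm}

The bound on the mean cannot be improved.

\begin{prop}\label{prop:sharp}
If $\beta>0$ is small enough and $\int g(x)\Delta\ou(t,x)\,\dif x\ne0$, then
\[
\liminf_{\eps\to0}\eps^{-\gamma}\left|\bE\int g(x)q^\eps(t,x)\,\dif x\right|>0.
\]
\end{prop}

\begin{rem}\label{rem:compare}
In the arXiv version of \cite{DGRZ}, Theorem 1.5 is printed as
\begin{equation}\label{eq:printed}
\bE\left(\eps^{1-d/2}\int g(x)q^\eps(t,x)\,\dif x\right)^2\le C\eps^{2\zeta'}
\end{equation}
for $\zeta'<(1-\gamma/2)\vee(\gamma-1)$. The proof given there bounds the
\emph{variance}, for $\zeta'<(1-\gamma/2)\wedge(\gamma-1)$, and the comment that
$\gamma=4/3$ is optimal also refers to the minimum. That bound is contained in
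\eqref{eq:weak}, which raises the best exponent from just below $1/3$ to $2/3$.
For $d=3,4$, estimates \eqref{eq:weak} and \eqref{eq:point} also give the
uncentered bound \eqref{eq:printed} for all
$\zeta'\le(1-\gamma/2)\wedge(\gamma-1)$.

The literal statement is false. By Proposition~\ref{prop:sharp}, the left side
of \eqref{eq:printed} is in general at least $c\eps^{2\gamma+2-d}$. This
diverges for $\gamma=1/4$ in every dimension $d\ge3$, so \eqref{eq:printed}
fails with the maximum. It diverges for $\gamma=4/3$ when $d\ge5$, so in those
dimensions centering is necessary even with the minimum.
\end{rem}

\subsection*{Method of proof and outline}

Averaging the Feynman--Kac formula over $V$ tilts the Wiener measure. In
\cite{Muk,GRZ}, the tilted path is represented by a Markov chain of unit-length
pieces; the same approach is taken in $d=2$ in \cite{Kot}. The proofs in
\cite{DGRZ} build on the regeneration times of this chain. They require a local
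limit theorem, hitting estimates for two copies of the chain, a separate
treatment of the end of the path, and an approximation of the mesoscopic times
by regeneration times.

We replace this apparatus by two steps. First, at $\beta=0$ the transfer
operator over one unit of time is a projection of rank one. Perturbing it gives
a formula for the conditional Laplace transform of any increment of the tilted
path, and the estimates we need on that path are read off from this formula.
This is Nagaev's spectral method \cite{Nag}; see \cite{HP} for a modern account.
Second, as in \cite{MSZ,DGRZ}, second moments are expectations over two paths,
but we freeze one of them. Khas'minskii's argument \cite{Kha} works uniformly in
the frozen path. Schur's test then shows that the Feynman--Kac integral is a
bounded linear map from $L^2$ of the path to $L^2$ of the noise. Each theorem
is thereby reduced to a calculation with a single path.

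The idea that only the disorder near the start of the path matters is familiar
from directed polymers \cite{CY,Lac}. The path representation of $u_1^\eps$ and
the Taylor expansion along a mesoscopic grid are due to \cite{DGRZ}.

Section~\ref{sec:tools} contains the two steps just described.
Theorems~\ref{thm:stat} and~\ref{thm:strong} are proved in
Sections~\ref{sec:stat} and~\ref{sec:strong}, and Theorem~\ref{thm:weak} and
Proposition~\ref{prop:sharp} in Section~\ref{sec:weak}.

\section{The tilted path and its transfer operator}\label{sec:tools}

We write $\bE$ for the expectation over $V$, and $\E$ for the expectation over
an independent standard Brownian motion $B$ with $B_0=0$ and filtration
$(\cF_r)$. Almost surely, $V$ grows at most logarithmically in $y$, locally
uniformly in $s$. All Cauchy problems are solved in the class of functions of at
most exponential growth, where the solution is unique and given by the
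Feynman--Kac formula. In this section and the next, constants depend only on
$d,\mu,\nu$, and we decrease $\beta_0$ finitely many times.

\subsection{The tilted Brownian motion}

Put
\[
H_s=\frac{\beta^2}2\int_0^s\!\!\int_0^sR(\tau-\tau',B_\tau-B_{\tau'})\,
\dif\tau'\,\dif\tau,\qquad
\hE_sF=\frac{\E[F\e^{H_s}]}{\E\,\e^{H_s}},
\]
and let $\hP_s$ be the corresponding probability measure on $\cF_s$. It is
invariant under orthogonal transformations of $\R^d$, including $B\mapsto-B$.

Let $\mathcal X$ be the set of continuous paths $\omega:[0,|\omega|]\to\R^d$
with $\omega(0)=0$ and duration $|\omega|\le1$, and let $o$ be the path of
duration zero. The recent past of $B$,
\[
X_\tau(\sigma)=B_\tau-B_{\tau-\sigma},\qquad0\le\sigma\le\tau\wedge1,
\]
is a Markov process in $\mathcal X$ started at $o$. To start it at $\omega$, set
$B_{-\sigma}=-\omega(\sigma)$ for $0\le\sigma\le|\omega|$ and let $\sigma$ range
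up to $(\tau+|\omega|)\wedge1$; we then write $\E_\omega$. Note that
\emph{$X_1$ does not depend on $\omega$}. By \eqref{eq:R},
\[
H_s=\int_0^sU(X_\tau)\,\dif\tau,\qquad
U(\omega)=\beta^2\int_0^{|\omega|}R(\sigma,\omega(\sigma))\,\dif\sigma,\qquad
|U|\le C\beta^2.
\]

\subsection{The transfer operator}

For $\xi$ in the ball $D=\{\xi\in\mathbb C^d:|\xi|<1\}$, define
\[
T_s^\xi f(\omega)=\E_\omega\left[\exp\left\{\int_0^sU(X_\tau)\,\dif\tau
+\xi\cdot B_s-\frac s2\,\xi\cdot\xi\right\}f(X_s)\right].
\]
This is a semigroup on the bounded measurable functions on $\mathcal X$, with
the supremum norm, and it is holomorphic in $\xi$.

\begin{lem}\label{lem:T}
For $\beta<\beta_0$, there are a holomorphic function $\kappa$ on $D$ and
operators $P^\xi$ such that $\hT_s^\xi=\e^{-s\kappa(\xi)}T_s^\xi$ satisfies, for
all $s\ge0$ and $\xi\in D$,
\[
|\kappa(\xi)|\le C\beta^2,\qquad\|\hT_s^\xi\|\le C,\qquad
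\|\hT_s^\xi1-1\|\le C\beta^2,\qquad\|\hT_s^\xi-P^\xi\|\le C\e^{-s}.
\]
\end{lem}

\begin{proof}
We omit $\xi$ from the notation. For $s\le1$ we have
$\E|\e^{\xi\cdot B_s-s\xi\cdot\xi/2}|\le2$, so $\|T_s\|\le C$ and
$T_s1=1+O(\beta^2)$. Likewise $T_1=\Pi+O(\beta^2)$, where $\Pi f$ is the
constant $\E[\e^{\xi\cdot B_1-\xi\cdot\xi/2}f(X_1)]$. Since $\Pi1=1$, the
operator $\Pi$ is a projection of rank one, and its resolvent
$(z-1)^{-1}\Pi+z^{-1}(I-\Pi)$ is bounded by $10$ on the circle $|z-1|=1/2$. By
the Neumann series, the Riesz projection \cite[\S III.6.4]{Kat}
\[
P=\frac1{2\pi\ii}\oint_{|z-1|=1/2}(z-T_1)^{-1}\,\dif z
\]
is well defined and holomorphic in $\xi$, and $P=\Pi+O(\beta^2)$. Two
projections at distance less than $1$ are injective on each other's ranges, so
$P$ has rank one.

As $P$ commutes with every $T_s$, we have $T_sP=\chi(s)P$ for a scalar function
with $\chi(s+s')=\chi(s)\chi(s')$. For $s\le1$,
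\[
\chi(s)=\frac{T_sP1(o)}{P1(o)}=1+O(\beta^2).
\]
Thus $\log\chi$ is additive and bounded on $[0,1]$, hence linear. We conclude
that $\chi(s)=\e^{s\kappa}$, where $\kappa=\log\chi(1)=O(\beta^2)$ is
holomorphic in $\xi$.

Finally, $N=\hT_1-P$ satisfies $NP=PN=0$ and $\|N\|\le C\beta^2\le\e^{-1}$.
Therefore $\hT_{n+\tau}=P+N^n\hT_\tau$ for integers $n\ge1$ and $\tau\in[0,1]$.
This gives the remaining bounds for $s\ge1$. For $s\le1$ they follow from the
estimates on $T_s$ above.
\end{proof}

We now define
\[
\lambda=\kappa(0),\qquad\phi(\xi)=\tfrac12\xi\cdot\xi+\kappa(\xi)-\lambda,\qquad
h_s=\hT_s^01,\qquad m_s=h_s(o)=\e^{-\lambda s}\E\,\e^{H_s}.
\]
For real $\xi$, the quantity $T_s^\xi1(o)=\e^{s\kappa(\xi)}(1+O(\beta^2))$ is
positive for all $s$ and invariant under orthogonal transformations of $\xi$.
Hence $\kappa(\xi)$ is real and radial. In particular, $1/2\le h_s\le2$, and by
Jensen's inequality
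$\lambda\ge\beta^2\int_0^1\E R(\sigma,B_\sigma)\,\dif\sigma$, which is positive
if $\beta>0$. Also, $\phi$ is a power series in $\xi\cdot\xi$ with real
coefficients, and Cauchy's estimates give
\begin{equation}\label{eq:phi}
\phi(\xi)=\tfrac12a\,\xi\cdot\xi+O(\beta^2|\xi|^4)\quad\text{for }|\xi|\le1/2,
\qquad a=1+O(\beta^2).
\end{equation}
This is our definition of $a$. For $p\in\R^d$ with $|p|\le1/2$ and $\ell\ge0$,
it follows that
\begin{equation}\label{eq:phiip}
\phi(\ii p)\le-|p|^2/4,\qquad
|\e^{\ell\phi(\ii p)}-\e^{-a\ell|p|^2/2}|\le C\ell|p|^4.
\end{equation}

\begin{lem}\label{lem:inc}
Let $0\le r\le r+\ell\le s$ and $Y=B_{r+\ell}-B_r$. For all $z,p\in\R^d$,
\begin{gather}
\hE_s[|Y|^6\mid\cF_r]\le C(1+\ell)^3,\qquad
\big|\hE_s[Y\mid\cF_r]\big|+\big|\hE_s[Y\otimes Y\mid\cF_r]-a\ell I\big|\le C,
\label{eq:mom}\\
\hP_s(|Y-z|\le1\mid\cF_r)\le C(1+\ell)^{-d/2},\label{eq:ball}\\
\big|\hE_s[\e^{\ii p\cdot Y}\mid\cF_r]-\e^{-a\ell|p|^2/2}\big|
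\le C(|p|+\ell|p|^4).\label{eq:char}
\end{gather}
If $r=0$, the term $|p|$ in \eqref{eq:char} may be replaced by $|p|^2$.
\end{lem}

\begin{proof}
The Markov property of $X$ gives the identity
\begin{equation}\label{eq:laplace}
\hE_s[\e^{\xi\cdot Y}\mid\cF_r]=\e^{\ell\phi(\xi)}\Lambda(\xi),\qquad
\Lambda(\xi)=\frac{\hT_\ell^\xi h_{s-r-\ell}(X_r)}{h_{s-r}(X_r)}.
\end{equation}
The function $\Lambda$ is holomorphic and bounded by $C$ on $D$, and
$\Lambda(0)=1$. Taking $\xi$ to be $\pm\frac12(1+\ell)^{-1/2}$ times a
coordinate vector bounds the sixth moment. Differentiating at $\xi=0$ shows that
the first two conditional moments are $\nabla\Lambda(0)$ and
$a\ell I+\nabla^2\Lambda(0)$. This proves \eqref{eq:mom}.

For \eqref{eq:ball} we use Esseen's argument \cite{Ess}. The function
$z\mapsto|\int_{|p|\le1/4}\e^{\ii p\cdot z}\,\dif p|^2$ is nonnegative and
bounded below on the unit ball, and its Fourier transform is bounded and
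supported in $\{|p|\le1/2\}$. By \eqref{eq:laplace} and \eqref{eq:phiip}, the
probability in \eqref{eq:ball} is therefore at most
$C\int_{|p|\le1/2}\e^{-\ell|p|^2/4}\,\dif p\le C(1+\ell)^{-d/2}$.

Estimate \eqref{eq:char} is trivial for $|p|>1/2$. Otherwise it follows from
\eqref{eq:phiip} and $\Lambda(\ii p)=1+O(|p|)$. If $r=0$, then $\Lambda$ is
even, so $\Lambda(\ii p)=1+O(|p|^2)$.
\end{proof}

\subsection{Estimates on second moments}

Fix an observation time $s_0$. For $0\le r\le s$, $y\in\R^d$ and a real
$F\in L^2(\hP_s)$, put
\[
\sE_r^y[B]=\exp\left\{\beta\int_0^rV(s_0-\tau,y+B_\tau)\,\dif\tau-H_r\right\},
\qquad\sZ_{s,r}^y[F]=m_s\hE_s[F\sE_r^y].
\]
At $r=s$ this is the Feynman--Kac integral
\[
\sZ_s^y[F]:=\sZ_{s,s}^y[F]
=\E\left[F\exp\left\{\beta\int_0^sV(s_0-\tau,y+B_\tau)\,\dif\tau
-\lambda s\right\}\right].
\]
Since $\bE\sE_s^y=1$, its mean is $m_s\hE_sF$. The following proposition
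contains all that we need to know about the dependence on $V$.

\begin{prop}\label{prop:L2}
For $\beta<\beta_0$ and $0\le r\le s$, we have
\begin{align}
\bE|\sZ_{s,r}^y[F]|^2&\le C\,\hE_sF^2,\label{eq:bdd}\\
\bE|\sZ_s^y[F]-\sZ_{s,r}^y[F]|^2&\le C(1+r)^{1-d/2}\,\hE_sF^2.\label{eq:trunc}
\end{align}
If $(F_y)$ is a measurable family vanishing for $y$ outside a bounded set, then
\begin{equation}\label{eq:avg}
\Var\left(\int\sZ_s^y[F_y]\,\dif y\right)\le Cs\int\hE_sF_y^2\,\dif y.
\end{equation}
\end{prop}

We first estimate the interaction of $B$ with a fixed path.

\begin{lem}\label{lem:frozen}
Let $b:[0,r']\to\R^d$ be continuous, and set
\[
v_\tau=\beta^2\int_0^{r'}R(\tau-\tau',B_\tau-b_{\tau'})\,\dif\tau',\qquad
A_r=\int_0^rv_\tau\,\dif\tau.
\]
For $\beta<\beta_0$ and $0\le r\le s$, uniformly in $r'$ and $b$,
\[
\hE_s[\e^{A_s}-\e^{A_r}]\le C(1+r)^{1-d/2},\qquad
\hE_s[\e^{A_s}-1]\le2\,\hE_sA_s.
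\]
\end{lem}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:ball}, for $\sigma\le\tau\le s$ we have
$\hE_s[v_\tau\mid\cF_\sigma]\le\rho(\tau-\sigma)$, where
$\rho(\ell)=C\beta^2(1+\ell)^{-d/2}$. Since $d\ge3$, we may assume that
$\int_0^\infty\rho\le1/2$. Expanding the exponentials and conditioning
successively at the times $\tau_{n-1},\dots,\tau_1$, we get
\[
\hE_s[\e^{A_s}-\e^{A_r}]\le\sum_{n\ge1}
\int_{\substack{0<\tau_1<\dots<\tau_n<s\\ \tau_n>r}}
\hE_s[v_{\tau_1}]\prod_{i=2}^n\rho(\tau_i-\tau_{i-1})\,
\dif\tau_1\cdots\dif\tau_n.
\]
For $r=0$, the $n$th term is at most $2^{1-n}\hE_sA_s$, which gives the second
bound. For the first, use $\hE_sv_{\tau_1}\le\rho(\tau_1)$, and note that one of
the $n$ gaps $\tau_1,\tau_2-\tau_1,\dots,\tau_n-\tau_{n-1}$ exceeds $r/n$. The
sum is thus at most
\[
\sum_{n\ge1}n2^{1-n}\int_{r/n}^\infty\rho(\ell)\,\dif\ell
\le C(1+r)^{1-d/2}\sum_{n\ge1}n^{d/2}2^{-n}.\qedhere
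\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
For a symmetric kernel $\sK$ and a measure $\pi$, the inequality
$2|FF'|\le F^2+F'^2$ yields Schur's test
\begin{equation}\label{eq:schur}
\iint|F(w)F(w')\sK(w,w')|\,\pi(\dif w)\pi(\dif w')
\le\left(\sup_{w'}\int|\sK(w,w')|\,\pi(\dif w)\right)\int F^2\,\dif\pi.
\end{equation}
Since $V$ is Gaussian, we have
$\bE\,\sE_r^y[B]\sE_{r'}^{y'}[B']=\e^{Q_{r,r'}}$, where
\[
Q_{r,r'}=\beta^2\int_0^r\!\!\int_0^{r'}
R(\tau-\tau',y+B_\tau-y'-B'_{\tau'})\,\dif\tau'\,\dif\tau.
\]
For fixed $B'$, this is the variable $A_r$ of Lemma~\ref{lem:frozen}, with
$b=y'-y+B'$.

Take $y'=y$ and $\pi=\hP_s$. Up to the factor $m_s^2\le4$, the left sides of
\eqref{eq:bdd} and \eqref{eq:trunc} are the quadratic forms in $F$ with the
symmetric kernels
\[
\e^{Q_{r,r}}\qquad\text{and}\qquad
(\e^{Q_{s,s}}-\e^{Q_{r,s}})-(\e^{Q_{s,r}}-\e^{Q_{r,r}}),
\]
respectively. Both estimates now follow from \eqref{eq:schur} and the first
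bound of Lemma~\ref{lem:frozen}. (The estimate \eqref{eq:bdd} for $|F|$
justifies the use of Fubini's theorem.)

For \eqref{eq:avg}, take $\pi=\dif y\otimes\hP_s$ and the kernel
$\e^{Q_{s,s}}-1$. By the second bound of Lemma~\ref{lem:frozen}, for all $y'$
and $B'$,
\[
\int\hE_s[\e^{Q_{s,s}}-1]\,\dif y\le2\,\hE_s\int Q_{s,s}\,\dif y
\le2\beta^2s\|R\|_{L^1(\R^{d+1})}.\qedhere
\]
\end{proof}

\section{Construction of the stationary solution}\label{sec:stat}

Write $\Psi_S(s_0,y)=\sZ_S^y[1]$. This is the value at $(s_0,y)$ of the solution
that equals $1$ at time $s_0-S$. In particular, $\Psi(s,y)=\Psi_s(s,y)$.

\begin{prop}\label{prop:cauchy}
For $0\le S\le S'$, we have
$\bE|\Psi_S(s_0,y)-\Psi_{S'}(s_0,y)|^2\le C(1+S)^{1-d/2}$.
\end{prop}

\begin{proof}
Let $r=S/2$. By \eqref{eq:trunc}, it suffices to compare $\sZ_{S,r}^y[1]$ with
$\sZ_{S',r}^y[1]$. The Markov property at time $r$ gives
$\sZ_{S,r}^y[1]=\sZ_r^y[h_{S-r}(X_r)]$, and similarly for $S'$. By
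Lemma~\ref{lem:T}, $\|h_{S-r}-h_{S'-r}\|\le C\e^{-S/2}$, and \eqref{eq:bdd}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
By Proposition~\ref{prop:cauchy}, $\Psi_S(s,y)$ has an $L^2$ limit $\tPsi(s,y)$
as $S\to\infty$, and \eqref{eq:stat} holds. Each $\Psi_S(s,y)$ is a fixed
functional of the shifted field $V(s+\cdot,y+\cdot)$. The same is then true of
the limit, which is therefore stationary and ergodic. Also $\tPsi\ge0$ and
$\bE\tPsi=\lim m_S\ge1/2$.

The function $(s,y)\mapsto\Psi_{s+n}(s,y)$ solves the equation for $s>-n$. Along
$n=2^j$ the errors in Proposition~\ref{prop:cauchy} are summable in norm, so
these solutions converge almost surely in $L^2_{\mathrm{loc}}(\R^{d+1})$. As $V$
is smooth, interior parabolic estimates make the convergence locally uniform,
with all derivatives. Thus $\tPsi$ has a version that is a classical solution.

It remains to prove positivity. Let $E_n$ be the event that $\tPsi$ vanishes on
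$(-\infty,n]\times\R^d$. By the strong maximum principle, if $\tPsi$ has a zero,
then $E_n$ occurs for some $n\in\mathbb Z$. The events $E_n$ are nested and have
equal probabilities, so each agrees almost surely with the shift-invariant event
$\{\tPsi\equiv0\}$. That event has probability zero, by ergodicity and because
$\bE\tPsi>0$.
\end{proof}

\section{Pointwise convergence of the leading term}\label{sec:strong}

In the rest of the paper we fix $t>0$ and take $s_0=s=\eps^{-2}t$ and
$y=\eps^{-1}x$. Constants may now depend on $t$ and $u_0$, but not on $x$ or
$\eps$. Define
\[
f(\tau,z)=\ou(t-\eps^2\tau,x+\eps z),\qquad0\le\tau\le s,
\]
so that $f(0,0)=\ou(t,x)$ and $u^\eps(t,x)=\sZ_s^y[f(s,B_s)]$. Writing
$u_0(x)=\int\e^{\ii p\cdot x}\widehat u_0(p)\,\dif p$ and applying
\eqref{eq:char} at the frequency $\eps p$, we obtain, for $0\le r\le s$,
\begin{equation}\label{eq:clt}
\hE_s[f(s,B_s)\mid\cF_r]=f(r,B_r)+O(\eps),\qquad
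\hE_sf(s,B_s)=f(0,0)+O(\eps^2).
\end{equation}
In particular, $\bE u^\eps\to(\bE\tPsi)\,\ou$. This property determines
$\lambda$ and $a$, so they are the same constants as in \cite{GRZ,DGRZ}.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
For $t=0$ the error vanishes. For $t>0$ it equals $\sZ_s^y[F]$, where
$F=f(s,B_s)-f(0,0)$ is bounded. Let $r\le s$ and $G=\hE_s[F\mid\cF_r]$. Since
$\ou$ is Lipschitz and $\eps^2r\le t$, \eqref{eq:clt} and \eqref{eq:mom} give
$\hE_sG^2\le C\eps^2(1+r)$. The weight $\sE_r^y$ depends on the path only up to
time $r$, so $\sZ_{s,r}^y[F]=\sZ_{s,r}^y[G]$. Hence, by \eqref{eq:trunc} and
\eqref{eq:bdd},
\[
\bE|\sZ_s^y[F]|^2\le C(1+r)^{1-d/2}+C\eps^2(1+r).
\]
Now take $r=t\eps^{-4/d}$.
\end{proof}

\section{The corrected expansion}\label{sec:weak}

Set $r_0=0$ and $r_k=s-(K+1-k)L$ for $1\le k\le K+1$. These times partition
$[0,s]$ into intervals of lengths $\ell_k=r_{k+1}-r_k\le L$. Let
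$Y_k=B_{r_{k+1}}-B_{r_k}$. We will use that $L\ge1$ and $K+1\le C/(\eps^2L)$.

\subsection{The variance of the error}

\begin{lem}\label{lem:FK}
We have $q^\eps(t,x)=\sZ_s^y[F^x]$, where
\[
F^x=f(s,B_s)-f(0,0)-\sum_{k=0}^KY_k\cdot\nabla f(r_k,B_{r_k}).
\]
\end{lem}

\begin{proof}
Since $(\partial_s-\cL)(y\Psi)=-\nabla\Psi$, the function $\theta_j+y\Psi$
solves the unforced equation, and it equals $y\Psi$ at time $(j-1)L$. The
Feynman--Kac formula and the Markov property of $B$ give
$\theta_j(s,y)=\sZ_s^y[B_{s-(j-1)L}]$; this holds with any time in
$[(j-1)L,\infty)$ in place of $s$ and $s_0$. Applying them once more, from time
$jL$ to time $s$, we get
\[
u_{1;j}(s,y)=\sZ_s^y\big[(B_{s-(j-1)L}-B_{s-jL})\cdot
\nabla\ou(\eps^2jL,x+\eps B_{s-jL})\big].
\]
Thus $\eps u_{1;j}$ accounts for the term $k=K+1-j$ of the sum, and
$\eps\theta_{K+1}\cdot\nabla\ou(t,x)$ accounts for the term $k=0$.
\end{proof}

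\begin{lem}\label{lem:taylor}
We have
$(\hE_s|F^x|^2)^{1/2}\le C\|u_0\|_{\mathcal C^3}(\eps^{1-\gamma/2}+\eps^\gamma)$,
with $C$ independent of $u_0$.
\end{lem}

\begin{proof}
Assume that $\|u_0\|_{\mathcal C^3}=1$. Then
$\partial_\tau f=-\frac a2\Delta f$, $|\nabla^2f|\le C\eps^2$, and
\[
|\nabla^2f(\tau,z)-\nabla^2f(\tau',z')|\le C\eps^3(|z-z'|+|\tau-\tau'|^{1/2}).
\]
Taylor's formula on each interval of the partition gives
\[
F^x=\sum_{k=0}^K\Big(M_k+O\big(\eps^3(|Y_k|^3+L^{3/2})\big)\Big),\qquad
M_k=\tfrac12\nabla^2f(r_k,B_{r_k}):(Y_k\otimes Y_k-a\ell_kI).
\]
By \eqref{eq:mom}, each remainder has norm at most $C\eps^3L^{3/2}$ in
$L^2(\hP_s)$, and $|\hE_s[M_k\mid\cF_{r_k}]|\le C\eps^2$. The variables
$M_k-\hE_s[M_k\mid\cF_{r_k}]$ are orthogonal, with norms at most $C\eps^2L$.
Therefore
\[
(\hE_s|F^x|^2)^{1/2}\le C(K+1)(\eps^3L^{3/2}+\eps^2)+C(K+1)^{1/2}\eps^2L
\le C(\eps L^{1/2}+L^{-1}).\qedhere
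\]
\end{proof}

\subsection{The mean of the error}

\begin{lem}\label{lem:mean}
The numbers $c_k=\hE_s[B^1_{r_k}Y_k^1]$ are bounded by a constant, and
\[
\bE q^\eps(t,x)=-m_s\,\eps^2\Delta\ou(t,x)\sum_{k=0}^Kc_k+O(\eps^2).
\]
\end{lem}

\begin{proof}
Write $r,\ell,Y$ for $r_k,\ell_k,Y_k$. As in \eqref{eq:laplace},
\begin{equation}\label{eq:Gamma}
\hE_s\e^{\xi\cdot B_r+\eta\cdot Y}=\e^{r\phi(\xi)+\ell\phi(\eta)}\Gamma(\xi,\eta),
\qquad\Gamma(\xi,\eta)=m_s^{-1}\,\hT_r^\xi\hT_\ell^\eta h_{s-r-\ell}(o),
\end{equation}
and $\Gamma$ is holomorphic and bounded by $C$ on $D\times D$. Hence
$\hE_s[Y\e^{\xi\cdot B_r}]=\e^{r\phi(\xi)}\nabla_\eta\Gamma(\xi,0)$. By the
symmetries of $\hP_s$, the function $\nabla_\eta\Gamma(\xi,0)$ is odd, and its
derivative at $\xi=0$ is $\hE_s[B_r\otimes Y]=c_kI$. Cauchy's estimates and
\eqref{eq:phiip} now give $|c_k|\le C$ and, for $|p|\le1/2$,
\[
\hE_s[Y\e^{\ii p\cdot B_r}]=\ii c_kp\,\e^{-ar|p|^2/2}+O(|p|^3+r|p|^5).
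\]
This remains true for $|p|>1/2$, because the left side is bounded by
\eqref{eq:mom}. Consequently,
\begin{align*}
\hE_s[Y\cdot\nabla f(r,B_r)]
&=\int\widehat u_0(p)\,\e^{\ii p\cdot x-a(t-\eps^2r)|p|^2/2}\,
\ii\eps p\cdot\hE_s[Y\e^{\ii\eps p\cdot B_r}]\,\dif p\\
&=c_k\eps^2\Delta\ou(t,x)+O(\eps^4).
\end{align*}
Sum over $k$, and use $\bE q^\eps(t,x)=m_s\hE_sF^x$ and the second estimate in
\eqref{eq:clt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Apply \eqref{eq:avg} with $F_y=\eps^dg(\eps y)F^{\eps y}$. By
Lemma~\ref{lem:FK},
\[
\Var\left(\int g(x)q^\eps(t,x)\,\dif x\right)
\le Ct\,\eps^{d-2}\|g\|_{L^2}^2\sup_x\hE_s|F^x|^2,
\]
so \eqref{eq:weak} follows from Lemma~\ref{lem:taylor}. The same lemma and
\eqref{eq:bdd} give the first bound in \eqref{eq:point}. The second follows from
Lemma~\ref{lem:mean}, as $(K+1)\eps^2\le C\eps^\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
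Since $K\sim t\eps^{\gamma-2}$, by Lemma~\ref{lem:mean} it suffices to show that
$c_k\le-c\beta^2$ for $2\le k\le K$, with $c>0$ independent of $k$ and $\eps$.
For such $k$, both $r=r_k$ and $\ell=\ell_k$ are at least $1$.

The proof of Lemma~\ref{lem:T} uses only the size of $|U|$, so it applies,
holomorphically, to complex $\beta^2$ in a fixed disc. Thus
$c_k=\partial_{\xi_1}\partial_{\eta_1}\Gamma(0,0)$ extends to a holomorphic
function of $\beta^2$ on that disc, bounded uniformly in $r,\ell,s$. It vanishes
at $\beta=0$, so Cauchy's estimates give
$c_k=\E[B_r^1Y_k^1H_s]+O(\beta^4)$, uniformly. Two Gaussian integrations by
parts yield
\begin{align*}
\E[B_r^1Y_k^1H_s]&=\beta^2\iint_{\tau'<r<\tau}(r-\tau')(\tau-r)\,
\E\,\partial_{y_1}^2R(\tau-\tau',B_\tau-B_{\tau'})\,\dif\tau'\,\dif\tau\\
&=\frac{\beta^2}6\int_0^1\sigma^3\,\E\,\partial_{y_1}^2R(\sigma,B_\sigma)\,
\dif\sigma.
\end{align*}
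Now $R(\sigma,\cdot)$ is a nonnegative multiple of $\nu*\nu$, and the multiple
is positive for small $\sigma$. Moreover,
$\E\,\partial_{y_1}^2(\nu*\nu)(B_\sigma)$ is a positive multiple of
$-\int p_1^2|\widehat\nu(p)|^2\e^{-\sigma|p|^2/2}\,\dif p$. The integral over
$\sigma$ is therefore a strictly negative constant, and the claim follows for
small $\beta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CY} F.~Comets and N.~Yoshida.
Directed polymers in random environment are diffusive at weak disorder.
\emph{Ann. Probab.} 34 (2006), 1746--1770.

\bibitem{DGRZ} A.~Dunlap, Y.~Gu, L.~Ryzhik and O.~Zeitouni.
The random heat equation in dimensions three and higher: the homogenization
viewpoint. \emph{Arch. Ration. Mech. Anal.} 242 (2021), 827--873.
arXiv:1808.07557.

\bibitem{Ess} C.-G.~Esseen.
On the concentration function of a sum of independent random variables.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 9 (1968), 290--308.

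\bibitem{GRZ} Y.~Gu, L.~Ryzhik and O.~Zeitouni.
The Edwards--Wilkinson limit of the random heat equation in dimensions three and
higher. \emph{Comm. Math. Phys.} 363 (2018), 351--388. arXiv:1710.00344.

\bibitem{HP} L.~Herv\'e and F.~P\`ene.
The Nagaev--Guivarc'h method via the Keller--Liverani theorem. arXiv:0901.4617.

\bibitem{Kat} T.~Kato.
\emph{Perturbation Theory for Linear Operators}. Second edition, Springer, 1976.

\bibitem{Kha} R.~Z.~Khas'minskii.
On positive solutions of the equation $\mathfrak Au+Vu=0$.
\emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{Kot} S.~Kotitsas.
The heat equation with time-correlated random potential in $d=2$:
Edwards--Wilkinson fluctuations. arXiv:2405.01519.

\bibitem{Lac} H.~Lacoin.
A short proof of diffusivity for the directed polymers in the weak disorder
phase. arXiv:2410.07068.

\bibitem{MU} J.~Magnen and J.~Unterberger.
The scaling limit of the KPZ equation in space dimension 3 and higher.
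\emph{J. Stat. Phys.} 171 (2018), 543--598.

\bibitem{Muk} C.~Mukherjee.
Central limit theorem for Gibbs measures on path spaces including long range and
singular interactions and homogenization of the stochastic heat equation.
arXiv:1706.09345.

\bibitem{MSZ} C.~Mukherjee, A.~Shamov and O.~Zeitouni.
Weak and strong disorder for the stochastic heat equation and continuous
directed polymers in $d\ge3$. \emph{Electron. Commun. Probab.} 21 (2016),
no.~61.

\bibitem{Nag} S.~V.~Nagaev.
Some limit theorems for stationary Markov chains.
\emph{Theory Probab. Appl.} 2 (1957), 378--406.

\end{thebibliography}
\end{document}
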